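\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pr}{pr}
\newcommand{\sn}{\mathrel{\mathrm{sn}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\step}[2]{\begin{itemize}\item[$#1^\circ$]{\it #2}\end{itemize}}

\begin{document}

\begin{center}
{\Large\bf Is a subgroup of $AB$ subnormal if it permutes\\ with its conjugates under $A$ and $B$?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a finite group $G$ be the product of subgroups $A$ and $B$. We prove that a subgroup $H$ satisfying $HH^g=H^gH$ for all $g\in A\cup B$ is subnormal in $G$. This answers, for arbitrary finite groups, a question that goes back to Wielandt's 1981 work on subnormality in factorized groups. The proof uses the fact that the averaging idempotents of permutable subgroups commute. It depends on the classification of finite simple groups.
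\end{abstract}

\section{Introduction}

\subsection{Main result}

All groups below are finite. Subgroups $X$ and $Y$ {\it permute} if $XY=YX$. We write $H\sn G$ when $H$ is subnormal in $G$.

A subgroup that permutes with all its conjugates is subnormal. We show that in a product of two subgroups it suffices to test the conjugates under the two factors.

\begin{theorem}\label{main}
Let $G=AB$ be a finite group, where $A,B\le G$, and let $H\le G$. If
$$HH^g=H^gH\quad\text{for all } g\in A\cup B,$$
then $H$ is subnormal in $G$.
\end{theorem}

The subgroup $H$ need not lie in $A$ or $B$, and nothing is assumed about the structure of $G$, $A$, $B$ or $H$.

The condition $G=AB$ cannot be weakened to $G=\langle A,B\rangle$. To see this, take $G=\Sym_5$, $H=\langle(12)\rangle$, $A=C_G(H)$ and $B=\langle(13)(24)\rangle$.

\subsection{Motivation and history}

Ore \cite{Ore} proved that a subgroup permuting with every subgroup is subnormal. Permutability with its own conjugates is already enough, see \cite{Foguel}. Criteria of this kind were studied by Wielandt \cite{W74}. Among their relative forms is the observation that $H\sn HR$ whenever $H$ permutes with a subgroup $R$ and with all its own $R$-conjugates \cite[Lemma~3.2]{MV}.

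The basic result on products is the Maier--Wielandt theorem \cite{Maier,W81}:
\begin{itemize}
\item {\it if $G=AB$, $H\sn A$ and $H\sn B$, then $H\sn G$.}
\end{itemize}
It led Wielandt \cite{W81} to the problem of whether the known subnormality criteria remain valid when the conjugating element ranges only over $A\cup B$. For background see \cite{LS,AFG}. Theorem~\ref{main} solves this problem for the permutability criterion. The closest earlier results concern soluble groups. In particular, for soluble $G$ the companion criterion ``$H\sn\langle H,H^g\rangle$ for all $g\in A\cup B$'' was established by Maier and Sidki \cite{MS} when $H$ has prime power order, and by Casolo \cite{Casolo} for all $H$. We do not treat that criterion here. The new content of Theorem~\ref{main} is that $G$ is arbitrary; we claim no priority for the soluble case.

If $H$ is a $p$-group, Theorem~\ref{main} is immediate. The $A$-conjugates of $H$ then generate a $p$-group, so $H\sn\langle H,A\rangle$; likewise $H\sn\langle H,B\rangle$, and the Maier--Wielandt theorem applies. In general the first step fails. For example, $\Alt_6$ is the product of two subgroups $H,H^a\cong\Alt_5$ interchanged by an automorphism $a$. Here $H$ permutes with all its $\langle a\rangle$-conjugates but is not subnormal in $\langle H,a\rangle$. So the hypotheses on $A$ and $B$ have to be used together.

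\subsection{Some corollaries}

Theorem~\ref{main} and the Maier--Wielandt theorem have a common generalization.

\begin{corollary}\label{mixed}
Let $G=AB$ and $H\le G$. Suppose that, for each $X\in\{A,B\}$, either $H\sn\langle H,X\rangle$ or $H$ permutes with all its $X$-conjugates. Then $H\sn G$.
\end{corollary}

\begin{corollary}\label{coprime}
If $H\le G$ permutes with its conjugates under each of two subgroups of coprime indices in $G$, then $H\sn G$.
\end{corollary}

\begin{corollary}\label{normal}
Under the hypotheses of Theorem~\ref{main}, suppose that $H$ is a pronormal subgroup, or a maximal $\pi$-subgroup for some set $\pi$ of primes. Then $H\trianglelefteq G$.
\end{corollary}

\subsection{Pairs that factorize a normal subgroup}

The equality $G=AB$ does not pass to the sections that arise in our induction, so we use a weaker condition. For $N\trianglelefteq G$, say that a pair $(A,B)$ of subgroups {\it factorizes $N$ in $G$} if
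$$N\subseteq A^gB\quad\text{for all } g\in G.$$
Equivalently, every double coset $AgB$ is a union of cosets of $N$. Theorem~\ref{main} is the case $N=G$ of the following statement.

\begin{theorem}\label{rel}
Suppose that $(A,B)$ factorizes $N$ in $G$ and that $H\le G$ permutes with $H^g$ for all $g\in A\cup B$. If $HN\sn G$, then $H\sn G$.
\end{theorem}

The inclusion $N\subseteq AB$ alone would not suffice. Let $p$ be odd and let $G$ be the group of affine maps of $\mathbb F_p^2$ generated by the translations, by $-1$, and by $u\colon(x,y)\mapsto(x,x+y)$. Let $t$ and $n$ be the translations by $(1,0)$ and $(0,1)$. Put $N=\langle n\rangle$, $H=\langle t,-1\rangle$, $A=\langle u\rangle$ and $B=A^t$. Then $N\subseteq AB$, $HN\trianglelefteq G$, and $HH^g$ equals $H$ or $HN$ for each $g\in A\cup B$. But $H$ is not subnormal.

\section{Notation and preliminary lemmas}

We write $n_p$ for the $p$-part of $n$. For $X,S\le G$, the image of $N_X(S)$ in $\Aut(S)$ is denoted by $\Aut_X(S)$. A centreless group is identified with its group of inner automorphisms. A {\it block} of a permutation group is a set whose translates are pairwise equal or disjoint.

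Complex modules are right modules equipped with an invariant inner product. For $X\le G$, the element $e_X=|X|^{-1}\sum_{x\in X}x$ acts on such a module $E$ as the orthogonal projection onto the fixed space $E^X$. If $X$ and $Y$ permute, then $e_Xe_Y=e_{XY}$.

Suppose that $N=\prod_{i\in\Omega}T_i\trianglelefteq G$ is a direct product of nonabelian simple groups. Then $G$ acts on $\Omega$. For $Z\subseteq\Omega$ we use the following notation.
\begin{itemize}
\item[] $S_Z=\prod_{i\in Z}T_i$ and $C_Z=S_{\Omega\setminus Z}$.
\item[] $\pr_Z\colon N\to S_Z$ is the projection.
\item[] $X_Z$ is the setwise stabilizer of $Z$ in a subgroup $X\le G$.
\end{itemize}
We omit the braces if $Z=\{j\}$. A {\it strip} with support $Z$ is a subgroup of $S_Z$ that projects isomorphically onto each $T_i$, $i\in Z$. Its {\it length} is $|Z|$. A strip of length two is a {\it diagonal}; it is maximal and self-normalizing in $S_Z$.

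\begin{lemma}\label{standard}
The following statements hold.
\begin{itemize}
\item[$(i)$] A join of subnormal subgroups is subnormal. If $X\sn G$ and $T\sn G$ is nonabelian simple, then $T\le X$ or $[T,X]=1$ {\rm (Wielandt; see \cite{LS})}.
\item[$(ii)$] If $G=UV$, $X\sn U$ and $X\sn V$, then $X\sn G$ {\rm \cite{W81}}.
\item[$(iii)$] A subgroup of a direct product of nonabelian simple groups whose projection to each factor is trivial or surjective is a direct product of strips with disjoint supports {\rm \cite{Scott}}.
\item[$(iv)$] A group is not the product of two conjugate proper subgroups {\rm \cite{Ore}}.
\end{itemize}
\end{lemma}

\begin{lemma}\label{order}
Let $R\trianglelefteq X$ and $U,V\le X$, with $R\subseteq UV$. Put $U_0=U\cap VR$ and $V_0=V\cap UR$. Then $U_0V_0=U_0R=V_0R$, and $|R|$ divides $|U\cap R|\,|V\cap R|\,|X:R|$.
\end{lemma}

\begin{proof}
We have $U_0R=UR\cap VR=V_0R$. If $uv\in R$ with $u\in U$ and $v\in V$, then $u\in U_0$ and $v\in V_0$. So $R\subseteq U_0V_0$, whence $U_0V_0=U_0R$. Comparing orders shows that $|R|$ divides $|U\cap R|\,|V_0|=|U\cap R|\,|V\cap R|\,|V_0R:R|$.
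\end{proof}

The next lemma is a relative form of the familiar criterion for $G=AB$ in terms of permutation characters.

\begin{lemma}\label{criterion}
The pair $(A,B)$ factorizes $N$ in $G$ if and only if $E^A=0$ or $E^B=0$ for every irreducible $\mathbb CG$-module $E$ on which $N$ acts nontrivially.
\end{lemma}

\begin{proof}
The element $e_Age_B$ is a positive multiple of the sum of the elements of $AgB$. So $(A,B)$ factorizes $N$ if and only if $e_Age_B(1-e_N)=0$ for all $g\in G$. This means that $e_A\operatorname{End}(E)e_B=0$ for every $E$ as in the statement.
\end{proof}

In the rest of this section $N=\prod_{i\in\Omega}T_i$ is as above. The {\it support} of an irreducible $\mathbb CN$-module is the set of those $i$ for which $T_i$ acts nontrivially. By a {\it $Z$-module} we mean an irreducible $\mathbb CG_Z$-module $\theta$ that is trivial on $C_Z$ and nontrivial on $S_Z$. Then $\theta^{S_Z}=0$, and all $N$-constituents of $\theta$ have nonempty supports contained in $Z$. If these supports equal $Z$, we call $\theta$ {\it full}. A module {\it over $\theta$} is an irreducible $\mathbb CG$-module containing $\theta$.

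\begin{lemma}\label{support}
Let $\theta$ be a $Z$-module and $F\le G$.
\begin{itemize}
\item[$(i)$] If $\theta^{F_Z}\ne0$, then $E^F\ne0$ for some $E$ over $\theta$.
\item[$(ii)$] Let $0\ne v_0\in\theta^{F_Z}$, and suppose that $\theta$ is full or $Z$ is an $F$-block. Then, in every $E$ over $\theta$, the $F$-fixed vector $\sum_{x\in F_Z\backslash F}v_0x$ is nonzero.
\item[$(iii)$] If $|Z|=1$, or if $|Z|=2$ and a diagonal of $S_Z$ fixes a nonzero vector of $\theta$, then $\theta$ is full.
\end{itemize}
\end{lemma}

\begin{proof}
By Mackey's formula, the module induced from $\theta$ has a nonzero $F$-fixed vector. This gives $(i)$. In $(ii)$, different summands lie in sums of $N$-isotypic components with different supports, so they are orthogonal. For $(iii)$, the $N$-constituents of $\theta$ are $G_Z$-conjugate, and a nontrivial irreducible $S_Z$-module with a nonzero vector fixed by a diagonal is nontrivial on both factors.
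\end{proof}

\begin{lemma}\label{block}
Suppose that $(A,B)$ factorizes $N$ in $G$.
\begin{itemize}
\item[$(i)$] If $Z$ is an $A$-block, then the images of $A_Z$ and $B_Z$ factorize $N/C_Z$ in $G_Z/C_Z$. In particular, $T_j\subseteq\Aut_A(T_j)\Aut_B(T_j)$ for every $j\in\Omega$.
\item[$(ii)$] If $|Z|=2$, and $A_Z$ and $B_Z$ normalize diagonals $\Delta$ and $\Delta'$ of $S_Z$ respectively, then $\Delta$ and $\Delta'$ are not conjugate in $S_Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta$ be a $Z$-module. If $Z$ is an $A$-block or $\theta$ is full, then Lemmas~\ref{criterion} and~\ref{support} show that $\theta^{A_Z}=0$ or $\theta^{B_Z}=0$. Hence $(i)$ follows from Lemma~\ref{criterion}.

For $(ii)$, let $U=N_{G_Z}(\Delta)$. Since $C_Z\le U$ and $S_Z\not\le U$, the permutation module of $G_Z$ on the cosets of $U$ contains a $Z$-module $\theta$. It is full by Lemma~\ref{support}$(iii)$, and every $G_Z$-conjugate of $U$ fixes a nonzero vector in it. Thus $\theta^{A_Z}\neq0$, and if $\Delta'$ were conjugate to $\Delta$ we would also have $\theta^{B_Z}\ne0$.
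\end{proof}

\section{Products of permutable conjugates}

A subgroup $H$ permutes with all its $A$-conjugates exactly when the members of the family $\cK=\{H^a\mid a\in A\}$ permute pairwise. In that case the product of a nonempty subset of $\cK$ is a subgroup, which we call a {\it $\cK$-product}. Any two $\cK$-products permute, and $A$ acts on the set of $\cK$-products.

We first treat the case where $H$ is known to be subnormal in one factor.

\begin{propos}\label{oneside}
Let $U,B\le G$ and $H\sn U$. Suppose that $H$ permutes with all its $B$-conjugates.
\begin{itemize}
\item[$(i)$] If $G=UB$, then $H\sn G$.
\item[$(ii)$] If $N\trianglelefteq G$ and $N\subseteq UB$, then $H\sn UN$.
\end{itemize}
\end{propos}

\begin{proof}
Since $UN=U(B\cap UN)$ in $(ii)$, it suffices to prove $(i)$. We use induction on $|G|$. Let $J$ be the product of all $B$-conjugates of $H$.

If $BJ\ne G$, induction applied to $BJ=(U\cap BJ)B$ gives $H\sn BJ$, and Lemma~\ref{standard}$(ii)$ finishes the proof. So assume $BJ=G$; then $J\trianglelefteq G$. If $UJ\ne G$, induction applied to $UJ=U(B\cap UJ)$ gives $H\sn UJ$, so $H\sn J\trianglelefteq G$.

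Finally, let $UJ=G$, so that $J$ is transitive on the right cosets of $U$. Each $H^b$ fixes the coset $Ub$. If a product of pairwise permutable subgroups is transitive and one factor fixes a point, then the product of the other factors is transitive. Removing the factors of $J$ one at a time, we get $U=G$.
\end{proof}

The following lemma produces $A$-fixed vectors from suitably maximal products.

\begin{lemma}\label{fixed}
Let $M$ be a $\cK$-product and $E$ a $\mathbb CG$-module. Suppose that $0\ne v\in E$ is fixed by $MN_A(M)$, and that $ve_Y=0$ for every $\cK$-product $Y>M$. Then $E^A\ne0$.
\end{lemma}

\begin{proof}
If $a\in A\setminus N_A(M)$, then $Y=MM^a>M$ and
$$\langle v,va\rangle=\langle ve_M,vae_{M^a}\rangle=\langle ve_Y,va\rangle=0.$$
Hence $\langle v,\sum_{a\in A}va\rangle=|N_A(M)|\langle v,v\rangle\ne0$.
\end{proof}

Again let $N=\prod_{i\in\Omega}T_i\trianglelefteq G$, and let $Z\subseteq\Omega$ and $C_Z\le U\le G_Z$. Call $(Z,U)$ {\it $\cK$-admissible} if there is a $\cK$-product $M$ with the following properties:
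\begin{itemize}
\item $\pr_Z(Y\cap N)=S_Z$ for every $\cK$-product $Y>M$;
\item $N_G(M)\cap G_Z\le U$;
\item $Z$ is an $M$-orbit, or $|Z|=1$, or $|Z|=2$ and $U$ contains a diagonal of $S_Z$.
\end{itemize}
The same terms apply to a $B$-orbit $\cL$ of pairwise permutable subgroups.

\begin{propos}\label{adm}
Suppose that $(A,B)$ factorizes $N$ in $G$ and $(Z,U)$ is $\cK$-admissible. Then $S_Z\subseteq UB_Z$. If, moreover, $(Z,V)$ is $\cL$-admissible, then $S_Z\subseteq UV$.
\end{propos}

\begin{proof}
Let $\theta$ be a $Z$-module, let $0\ne v_0\in\theta^U$, and let $E$ lie over $\theta$. Put $F=MN_A(M)$. Since $F$ normalizes $M$, each $M$-orbit is an $F$-block. By Lemma~\ref{support}, the vector $v=\sum_{x\in F_Z\backslash F}v_0x$ is nonzero.

For a $\cK$-product $Y>M$, the element $e_{Y\cap N}$ acts on $\theta$ as $e_{S_Z}$, that is, as zero. Thus $v_0e_Y=0$. As $F$ permutes these products $Y$, we also have $ve_Y=0$. Lemma~\ref{fixed} gives $E^A\ne0$.

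By Lemma~\ref{criterion}, $E^B=0$ for every $E$ over $\theta$. Therefore $\theta^{B_Z}=0$ by Lemma~\ref{support}$(i)$. Also $\theta^V=0$, since otherwise the argument above, applied to $\cL$, would give $E^B\ne0$. It remains to apply Lemma~\ref{criterion} in $G_Z/C_Z$.
\end{proof}

\section{On simple groups covered by a product of two automorphic subgroups}

Let $T$ be a nonabelian simple group. Call $D<T$ {\it special} if $D=W\cap T$ for some $W\le\Aut(T)$ such that $T\subseteq WW^\alpha$ for some $\alpha\in\Aut(T)$.

\begin{lemma}\label{BP}
If $D$ is special in $T$, then one of the following holds:
\begin{itemize}
\item[$(1)$] $T\cong\Alt_6$ and $D\cong\Alt_5$;
\item[$(2)$] $T\cong M_{12}$ and $D\cong M_{11}$;
\item[$(3)$] $T\cong\Sp_4(q)$ with $q\ge4$ even, and $D\cong\Sp_2(q^2)$ or $\Sp_2(q^2).2$;
\item[$(4)$] $T\cong\mathrm P\Omega_8^+(q)$ and $D\cong\Omega_7(q)$.
\end{itemize}
\end{lemma}

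\begin{proof}
By Lemma~\ref{order}, the almost simple group $X=WT\cap W^\alpha T$ is the product of $W\cap X$ and $W^\alpha\cap X$. Neither factor contains $T$, and both have order $|D|\,|X:T|$. So every prime divisor of $|X|$ divides the orders of both factors. Such {\it full factorizations} were classified by Baddeley and Praeger \cite[Theorem~1.1 and Table~I]{BP}. The entries in which the factors meet $T$ in isomorphic subgroups are among $(1)$--$(4)$. For $X=T$ compare \cite[Lemma~5.2]{BPS}.
\end{proof}

\begin{propos}\label{primes}
For every nonabelian simple group $T$ there are odd primes $r,\rho$, possibly equal, that divide $|T|$ but not $|\Out(T)|$, and a number $\mu\in\{1/2,2/3\}$, such that
\begin{equation}\label{ineq}
\frac1\rho+\mu+\frac1{(r-1)e}<1,\qquad\text{where } |T|_r=r^e,
\end{equation}
and $|D|_r=|T|_r^{\mu}$ for all special $D$. They can be chosen to have the following further properties. Suppose that $W_1,W_2,X\le\Aut(T)$, that $T\subseteq W_1W_2$, that both $D_k=W_k\cap T$ are special, and that $X\cap T\le D_1\cap D_2$. Then
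\begin{itemize}
\item[$(i)$] $|X\cap T|_r<|T|_r^{1/2}$;
\item[$(ii)$] if $W\le\Aut(T)$, $T\not\le W$ and $T\subseteq WX$, then $\rho$ does not divide $|W|$.
\end{itemize}
\end{propos}

\begin{proof}
Recall that a primitive prime divisor of $p^m-1$ is congruent to $1$ modulo $m$. By Zsigmondy's theorem \cite{Zs}, one exists whenever $m\ge3$ and $(p,m)\ne(2,6)$.

Suppose first that $T$ does not occur in Lemma~\ref{BP}. Take $\mu=1/2$, and let $r=\rho\ge5$ be a prime dividing $|T|$ but not $|\Out(T)|$. If $\Out(T)$ is a $\{2,3\}$-group, such a prime exists by Burnside's theorem. Otherwise $T$ is of Lie type over a field of order $p^f$, and either $f\ge5$ or $T$ is linear or unitary of dimension $n\ge5$. The prime divisors of $|\Out(T)|$ greater than $3$ divide $f$ or, in the linear and unitary cases, $n$. Take the largest $m$ for which $|T|$ is divisible by a primitive prime divisor of $p^{mf}-1$; in the linear and unitary cases $m\ge n$. This divisor is a suitable prime. Inequality \eqref{ineq} holds, and the other assertions are vacuous.

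In the remaining cases write $q=p^f$, let $z_m$ be the largest primitive prime divisor of $p^m-1$, and choose the parameters as follows.
$$
\begin{array}{c|c|c|c}
T&r&\rho&\mu\\\hline
\Alt_6&3&5&1/2\\
M_{12}&3&11&2/3\\
\Sp_4(q)&z_{2f}\ \ (7\text{ if }q=8)&z_{4f}&1/2\\
\mathrm P\Omega_8^+(q)&z_{4f}&z_{3f}\ \ (7\text{ if }q=4)&1/2
\end{array}
$$
The order formulae show that $r$ and $\rho$ do not divide $|\Out(T)|$ and that $|D|_r=|T|_r^\mu$. Moreover $\rho\ge5$ and $e\ge2$, with $e=3$ for $M_{12}$. So \eqref{ineq} holds.

Comparing $r$-parts in the factorization of $W_1T\cap W_2T$ given by Lemma~\ref{order}, we find $|D_1\cap D_2|_r=|T|_r^{2\mu-1}$. This proves $(i)$.

In $(ii)$, Lemma~\ref{order} gives $|W\cap T|_r\ge|T|_r^{2-2\mu}$. Suppose that $\rho$ divides $|W|$, and hence $|W\cap T|$. We use the lists of maximal subgroups in \cite{Atlas,BHR,Kleidman}.

The group $\Alt_6$ has no proper subgroup of order divisible by $45$.

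In $M_{12}$, a proper subgroup of order divisible by $99$ is isomorphic to $M_{11}$. These subgroups form two classes and are self-normalizing in $\Aut(T)$. Thus $W\le T$ and $T=D_1D_2=WD_1=WD_2$. Two of $W,D_1,D_2$ are conjugate in $T$, contrary to Lemma~\ref{standard}$(iv)$.

A maximal subgroup of $\Sp_4(q)$ of order divisible by $\rho$ is isomorphic to $\Sp_2(q^2).2$ or ${}^2B_2(q)$. Neither contains a Sylow $r$-subgroup of $T$.

A maximal subgroup of $\mathrm P\Omega_8^+(q)$ containing a Sylow $r$-subgroup is an extension of $\mathrm{PSL}_2(q^2)\times\mathrm{PSL}_2(q^2)$ by a $2$-group, or is $\Omega_8^+(2)$ with $q=p$ odd and $|T|_r=25$. The first group has order prime to $\rho$. In the second case the maximality of $r=5$ forces $p^2+1=10$. Then $\rho=13$, which does not divide $|\Omega_8^+(2)|$.
\end{proof}

\section{Proof of the theorems and their corollaries}

\noindent{\it Proof of Theorem~\ref{rel}.}
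Take a counterexample with $|N|$ as small as possible, and put
$$\cK=\{H^a\mid a\in A\},\qquad\cL=\{H^b\mid b\in B\}.$$
No conjugate of $H$ is subnormal in $G$. For every $\cK$- or $\cL$-product $Y$ we have $YN\sn G$. Also, if a conjugate $H_1$ of $H$ lies in a subgroup $M$, then
\begin{equation}\label{sub}
H_1(M\cap N)=H_1N\cap M\sn M.
\end{equation}

The pair $(A,B^g)$ factorizes $N$ for every $g\in G$. So we may replace $(B,\cL)$ by $(B^g,\cL^g)$; in particular, any given member of $\cK$ can be made to belong to $\cL$. The situation is symmetric in $(A,\cK)$ and $(B,\cL)$, and claims $2^\circ$ and $4^\circ$--$6^\circ$ below hold for both families.

\step{1}{$N$ is a minimal normal subgroup of $G$.}

Clearly $N\ne1$. Let $1<N_1<N$ with $N_1\trianglelefteq G$. The theorem for $N/N_1$ in $G/N_1$ gives $HN_1\sn G$, and the theorem for $N_1$ then gives $H\sn G$.

\step{2}{The product $J$ of all members of $\cK$ is subnormal in $G$.}

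Put $U=AJ$. If $N\le U$, then $J\trianglelefteq JN\sn G$. Otherwise $|N\cap U|<|N|$. The pair $(A,B\cap U)$ factorizes $N\cap U$ in $U$, so $H\sn U$ by \eqref{sub} and minimality. Proposition~\ref{oneside}$(ii)$ now gives $H\sn HN\sn G$, a contradiction.

\step{3}{$N$ is nonabelian.}

Suppose that $N$ is abelian. By Clifford's theorem, every $\cK$-product $Y$ acts completely reducibly on $N$. Thus $N=[N,Y]\times C_N(Y)$ and $[N,Y,Y]=[N,Y]$. In particular, $[N,Y]\le Y$ if $Y$ is subnormal.

Let $M$ be maximal among the $\cK$-products that are not subnormal, and put $U=N_G(M)$. Every $\cK$-product $Y>M$ contains $[N,M]$. Let $E$ be an irreducible $\mathbb CG$-module that is nontrivial on $N$, and let $0\ne v\in E^U$. Since $C_N(M)\le U$, we have $ve_{[N,M]}=ve_N=0$, so $ve_Y=0$ for all such $Y$. By Lemma~\ref{fixed}, $E^A\ne0$, and therefore $E^B=0$. Lemma~\ref{criterion} shows that $(U,B)$ factorizes $N$.

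Let $H_1\le M$ be a member of $\cK$; we may assume $H_1\in\cL$. We have $M\cap N\trianglelefteq UN$, and $H_1(M\cap N)\sn U$ by \eqref{sub}. Proposition~\ref{oneside}, applied in $UN/(M\cap N)$, gives $H_1(M\cap N)\sn UN$. These subgroups generate $M$. Hence $M\sn MN\sn G$, a contradiction.

\medskip

So $N=\prod_{i\in\Omega}T_i$, where all $T_i$ are isomorphic to a nonabelian simple group $T$ and $G$ is transitive on $\Omega$. Fix $r$, $\rho$, $\mu$ and $e$ as in Proposition~\ref{primes}. We shall show that $A$ and $B$ are too small to factorize $N$.

Call a $\cK$-product $M$ {\it critical at $j\in\Omega$} if it is maximal among the $\cK$-products with $\pr_j(M\cap N)\ne T_j$. Let $M_0$ be the kernel of $M$ on the orbit $j^M$, and put
$$Q_j(M)=T_j\cap\Aut_{M_0}(T_j).$$
If $M$ is critical at $j$ and $1\ne Q_j(M)\ne T_j$, we say that $M$ is {\it marked at $j$} and call $Q_j(M)$ a {\it $\cK$-mark at $j$}. Being critical and being marked depend only on the orbit $j^M$. The group $\pr_j(M\cap N)$ is normal in $Q_j(M)$. Hence
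\begin{equation}\label{unmarked}
\pr_j(M\cap N)=1\quad\text{if $M$ is critical but not marked at $j$.}
\end{equation}
A {\it $\cK$-link} is a diagonal of the form $\pr_Z(Y\cap N)$, where $|Z|=2$ and $Y$ is a $\cK$-product. The group $A$ permutes the $\cK$-marks and the $\cK$-links.

\step{4}{Let distinct $\cK$-products $M,M'$ be marked at $j$. If $W,W'$ are the normalizers of their marks in $\Aut(T_j)$, then $T_j\subseteq WW'$. Consequently, distinct $\cK$-marks at $j$ are not conjugate in $T_j$, and $T_j\cap\Aut_A(T_j)$ normalizes each of them.}

Put $Y=MM'$ and $O=j^Y$. Since $M$ and $M'$ are critical, $\pr_j(Y\cap N)=T_j$. So $\pr_O(Y\cap N)$ is a direct product of strips, and we regard it as a normal subgroup of $YC_O/C_O$. Let $R$ be the strip whose support contains $j$, and identify $R$ with $T_j$ by projection. Lemma~\ref{block}$(i)$, applied to this normal subgroup and the factorization $Y=MM'$, gives
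$$R\subseteq\Aut_M(R)\Aut_{M'}(R).$$
The kernel $M_0$ is normal in $M$ and normalizes $R$, on which it acts as on $T_j$. Hence $\Aut_M(R)\le W$. Similarly $\Aut_{M'}(R)\le W'$, and the first assertion follows. The rest is a consequence of Lemma~\ref{standard}$(iv)$, applied in $WT_j$.

\step{5}{If $Q$ is a $\cK$-mark at $j$, then $N_{T_j}(Q)$ is special, and some point of $\Omega$ carries at least two $\cK$-marks.}

Let $Q=Q_j(M)$ and $O=j^M$. Suppose that $M^a\ne M$ and $i\in O\cap O^a$ for some $a\in A$. Then $M$ and $M^a$ are both marked at $i$, and their marks are images of $Q$ under isomorphisms $T_j\to T_i$. Both assertions follow from $4^\circ$.

If there is no such $a$, then $O$ is an $A$-block. We show that $MC_O\sn G_O$. If $O=\Omega$, then $M$ is $A$-invariant, so $M=J$ and $2^\circ$ applies. If $O\ne\Omega$, take $H_1\in\cK$ with $H_1\le M$ and arrange that $H_1\in\cL$. By Lemma~\ref{block}$(i)$ and minimality, $H_1C_O\sn G_O$. These subgroups generate $MC_O$.

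By Lemma~\ref{standard}$(i)$, either $T_j\le MC_O$ or $M$ centralizes $T_j$. Both are impossible, since $M$ is marked at $j$.

\medskip

Call $j$ {\it $A$-tight} if it carries at least two $\cK$-marks, and define $B$-tight points similarly. By $4^\circ$ and $5^\circ$, parts $(i)$ and $(ii)$ of Proposition~\ref{primes} apply to $X=\Aut_A(T_j)$ whenever $j$ is $A$-tight.

\step{6}{Let $\Delta\le S_Z$ be a $\cK$-link, $|Z|=2$. Then $S_Z\subseteq N_{G_Z}(\Delta)B_Z$, and $\Delta$ is not an $\cL$-link. Every element of $A_Z$ inducing an inner automorphism on $S_Z$ normalizes $\Delta$.}

Put $U=N_{G_Z}(\Delta)$. Since $\Delta$ is maximal in $S_Z$, a $\cK$-product $M$ maximal subject to $\pr_Z(M\cap N)=\Delta$ shows that $(Z,U)$ is $\cK$-admissible. Proposition~\ref{adm} gives $S_Z\subseteq UB_Z$. If $\Delta$ were also an $\cL$-link, it would give $S_Z\le U$, which is false.

Let $a\in A_Z$ induce an inner automorphism on $S_Z$, and suppose $\Delta^a\ne\Delta$. Then $Y=MM^a$ satisfies $\pr_Z(Y\cap N)=S_Z$. Let $O$ be the union of the $Y$-orbits meeting $Z$. The group $\pr_O(Y\cap N)$ is a direct product of strips, and the two points of $Z$ belong to the supports of distinct strips $R_1,R_2$. Identify $R_1\times R_2$ with $S_Z$ by projection. The stabilizers of $\{R_1,R_2\}$ in $M$ and $M^a$ normalize $\Delta$ and $\Delta^a$ respectively. These diagonals are conjugate, contrary to Lemma~\ref{block}$(ii)$ for $YC_O/C_O$.

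\step{7}{We may assume that there are no $\cK$-marks. Then $H\cap N$ is a product of some of the $T_i$, possibly none.}

Suppose that both families have marks. By $5^\circ$, after conjugating $B$, some $j$ is both $A$-tight and $B$-tight. Lemmas~\ref{block}$(i)$ and~\ref{order} and Proposition~\ref{primes}$(i)$ give
$$|T|_r\le|T_j\cap\Aut_A(T_j)|_r\,|T_j\cap\Aut_B(T_j)|_r<|T|_r.$$
So, interchanging the families if necessary, $\cK$ has no marks. By \eqref{unmarked}, each $\pr_j(H\cap N)$ is $1$ or $T_j$. Hence $H\cap N$ is a direct product of strips. A strip of length at least two would give a common link of $\cK$ and $\cL$, contrary to $6^\circ$.

\medskip

From now on $H\in\cK\cap\cL$ is fixed. Put
$$\cD=\{j\in\Omega\mid T_j\not\le H\text{ and }[T_j,H]\ne1\}.$$
This set is $H$-invariant. It is nonempty, since otherwise $H\trianglelefteq HN$. For $j\in\cD$ we have $\pr_j(H\cap N)=1$, so $H$ lies in a $\cK$-product and in an $\cL$-product that are critical at $j$.

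\step{8}{If $H_1$ is a conjugate of $H$ and $T_j\not\le H_1$, then $\Aut_{H_1}(T_j)$ is a $\rho'$-group.}

It suffices to consider $H_1=H$ with $\Aut_H(T_j)\ne1$; then $j\in\cD$. Choose a $\cK$-product $M$ and an $\cL$-product $L$ that contain $H$ and are critical at $j$. Let $U$ and $V$ be the normalizers in $G_j$ of $M_jC_j$ and $L_jC_j$. Then $(\{j\},U)$ is $\cK$-admissible and $(\{j\},V)$ is $\cL$-admissible, so $T_j\subseteq UV$. By \eqref{unmarked}, $M\cap N\le C_j$. Intersecting \eqref{sub} with $G_j$, we get $H_jC_j\sn U$.

Suppose $\pr_j(L\cap N)=1$. Then also $H_jC_j\sn V$. Lemmas~\ref{order} and~\ref{standard}$(ii)$ give $H_jC_j\sn UT_j\cap VT_j$. But $H_jC_j$ neither contains nor centralizes $T_j$, contrary to Lemma~\ref{standard}$(i)$.

Thus $\pr_j(L\cap N)$ is a proper nontrivial subgroup of $T_j$. It is normalized by $H_j$, so $T_j\not\le\Aut_H(T_j)$. The group $W=\Aut_U(T_j)$ has the nontrivial subnormal subgroup $\Aut_H(T_j)$, and hence $T_j\not\le W$. Moreover $L$ is marked, so by $5^\circ$ the point $j$ is $B^g$-tight for some $g\in G$. Proposition~\ref{adm} for $(A,B^g)$ gives $T_j\subseteq W\Aut_{B^g}(T_j)$. By Proposition~\ref{primes}$(ii)$, $W$ is a $\rho'$-group, which proves $8^\circ$.

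\step{9}{Let $j\in\cD$, and let $M\ge H$ be a product of either family that is critical but not marked at $j$. Then there is a product $Y>M$ of the same family such that, for $P=j^Y$, the group $\pr_P(Y\cap N)$ is a direct product of strips of length at least $\rho$ whose supports cover $P$.}

We argue with $\cK$; the argument for $\cL$ is the same. Put $O=j^M$. By \eqref{unmarked}, $M\cap N\le C_O$.

First we show that $Q_j(M)=1$. Otherwise $Q_j(M)=T_j$. Since $\Out(T)$ is soluble, the soluble residual of $\Aut_{M_0}(S_O)$ is then a subdirect subgroup of $S_O$. So $\Aut_M(S_O)$ has a subnormal strip $R$. By \eqref{sub}, the members of $\cK$ lying in $M$ have subnormal images in $\Aut_M(S_O)$, and these images generate it. One of them does not centralize $R$, and therefore contains $R$. This contradicts $8^\circ$. Thus $Q_i(M)=1$ for all $i\in O$, and $\Aut_{M_0}(T_i)$ is a $\rho'$-group for these $i$.

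Next, suppose that $\pr_O(Y\cap N)=S_O$ for every $\cK$-product $Y>M$. Then $(O,U)$ is $\cK$-admissible for $U=N_{G_O}(MC_O)$, so $S_O\subseteq UB_O$. By \eqref{sub}, $HC_O\sn U$. Proposition~\ref{oneside}$(ii)$, applied in $G_O/C_O$, gives $HC_O\sn HN$. This contradicts Lemma~\ref{standard}$(i)$, because $HC_O$ neither contains nor centralizes $T_j$.

Hence there is $H_1\in\cK$ such that $Y=MH_1>M$ and $\pr_O(Y\cap N)\ne S_O$. Put $P=j^Y$. As $M$ is critical, $\pr_P(Y\cap N)$ is a direct product of strips whose supports cover $P$. They are permuted transitively by $Y$, and their common length $\ell$ is at least two. In particular, $T_i\not\le H_1$ for $i\in P$, so $\Aut_{H_1}(T_i)$ is a $\rho'$-group by $8^\circ$.

Suppose $\ell<\rho$. Let $R_0\cong T^s$ be the product of the strips whose supports meet $O$. It is normalized by $M$, so $N_Y(R_0)=MN_{H_1}(R_0)$ and
$$R_0\subseteq\Aut_M(R_0)\Aut_{H_1}(R_0).$$
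Let $x$ be a $\rho$-element of $M$ or $H_1$ inducing an inner automorphism on $R_0$. Then $x$ normalizes each of the $s$ strips. Since $\ell<\rho$, it fixes their supports pointwise. So $x\in M_0$ or $x\in H_1$, and in both cases $x$ centralizes $T_i$ for all $i\in O$. Therefore $x$ centralizes $R_0$.

Thus both factors above meet $R_0$ in $\rho'$-groups. Lemma~\ref{order}, applied in $\Aut(R_0)\cong\Aut(T)\wr\Sym_s$, shows that $\rho^s$ divides $s!$. This is impossible, so $\ell\ge\rho$.

\step{10}{Let $j\in\cD$. Each of the families $\cK$, $\cL$ satisfies at least one of the following conditions:
\begin{itemize}
\item[$(a)$] some product containing $H$ is marked at $j$;
\item[$(b)$] links join $j$ to at least $\rho-1$ other points of $\cD$;
\item[$(c)$] $H$ moves $j$, and $\Delta_h=\{xx^h\mid x\in T_j\}$ is a link for every $h\in H\setminus H_j$.
\end{itemize}}

If $(a)$ fails, take $Y$ as in $9^\circ$, and let $R$ be the strip whose support $\Sigma$ contains $j$. Any two points of $\Sigma$ are joined by a link, and $T_i\not\le H$ for $i\in\Sigma$. If $\Sigma\subseteq\cD$, then $(b)$ holds. Otherwise $H$ centralizes $T_i$ for some $i\in\Sigma$. Since $H\le Y$ permutes the strips, it then normalizes, and hence centralizes, $R$. So $H_j$ centralizes $T_j$, and $H$ moves $j$ because $j\in\cD$. For $h\in H\setminus H_j$, the projection of $R$ to $T_j\times T_{j^h}$ is $\Delta_h$. This gives $(c)$.

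\step{11}{For each $j\in\cD$, at least one family satisfies $(b)$.}

Suppose not. Since $\cK$ has no marks, it satisfies $(c)$. By $6^\circ$, the family $\cL$ cannot satisfy $(c)$ as well, so some $\cL$-product $L\ge H$ is marked at $j$. Take $h\in H\setminus H_j$, and put $k=j^h$ and $Z=\{j,k\}$.

View each diagonal of $S_Z$ as the graph of an isomorphism $T_j\to T_k$. Call it {\it matching} if this isomorphism takes some $\cL$-mark at $j$ to an $\cL$-mark at $k$. The diagonal $\Delta_h$ is matching, since $Q_j(L)^h=Q_k(L)$. The set of matching diagonals is $B_Z$-invariant, and $S_Z\subseteq N_{G_Z}(\Delta_h)B_Z$ by $6^\circ$. So all $S_Z$-conjugates of $\Delta_h$ are matching.

If $j$ carried only one $\cL$-mark, all $T_k$-conjugates of $Q_k(L)$ would be $\cL$-marks, contrary to $4^\circ$. Thus $j$ is $B$-tight, and so is $k$ by symmetry. Since $r$ is odd, $\Aut(S_Z)/S_Z$ is an $r'$-group. Lemma~\ref{order} and Proposition~\ref{primes}$(i)$ now yield
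$$|T|_r^2\le|\Delta_h|_r\,|S_Z\cap\Aut_B(S_Z)|_r<|T|_r^2,$$
a contradiction. This proves $11^\circ$.

\medskip

We finish with an order estimate. Put $A_0=A\cap BN$ and $B_0=B\cap AN$. By Lemma~\ref{order}, $A_0B_0=A_0N=B_0N$. In particular, $A_0$ and $B_0$ have the same orbits on $\Omega$. Let $Z$ be the union of those orbits that meet $\cD$, and put
$$D_A=S_Z\cap\Aut_{A_0}(S_Z),\qquad D_B=S_Z\cap\Aut_{B_0}(S_Z).$$
Lemma~\ref{order}, applied in $\Aut(S_Z)$, gives
\begin{equation}\label{count}
|T|_r^{|Z|}\le|D_A|_r\,|D_B|_r\,(|Z|!)_r.
\end{equation}

Consider the graph on $Z$ whose edges are the pairs supporting $\cK$-links. Let $c_A(j)$ be the size of the connected component of $j$, and define
$$w_A(j)=\frac{\log|\pr_j(D_A)|_r}{c_A(j)\,\log|T|_r}.$$
This function is constant on $A_0$-orbits. By $6^\circ$, the projection of $D_A$ to an edge normalizes a diagonal, and so lies in it. Hence the projection of $D_A$ to a connected component is isomorphic to $\pr_j(D_A)$ for every $j$ in that component. Therefore
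$$\log|D_A|_r\le\log|T|_r\sum_{j\in Z}w_A(j).$$
Define $w_B$ in the same way, using $\cL$ and $D_B$.

Let $j\in\cD$. The weight of $j$ for a given family is at most $\mu$ in case $(a)$, by $4^\circ$, $5^\circ$ and Proposition~\ref{primes}. It is at most $1/\rho$ in case $(b)$, and at most $1/2\le\mu$ in case $(c)$. By $10^\circ$ and $11^\circ$,
$$w_A(j)+w_B(j)\le\frac1\rho+\mu$$
for all $j\in\cD$, and hence for all $j\in Z$. Since $(|Z|!)_r\le r^{|Z|/(r-1)}$ and $Z\ne\varnothing$, inequality \eqref{count} implies
$$1\le\frac1\rho+\mu+\frac1{(r-1)e}.$$
This contradicts \eqref{ineq} and proves the theorem.\qed

\medskip
\noindent{\it Proof of Theorem~\ref{main}.}
If $G=AB$, then $(A,B)$ factorizes $G$. Apply Theorem~\ref{rel} with $N=G$.\qed

\medskip
\noindent{\it Proof of Corollary~\ref{mixed}.}
If the permutability condition holds for both factors, use Theorem~\ref{main}. If it holds for exactly one, use Proposition~\ref{oneside}$(i)$. Otherwise apply Lemma~\ref{standard}$(ii)$ to $G=\langle H,A\rangle\langle H,B\rangle$.\qed

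\medskip
\noindent{\it Proof of Corollaries~\ref{coprime} and~\ref{normal}.}
A group is the product of any two subgroups of coprime indices. A subnormal pronormal subgroup is normal. A subnormal $\pi$-subgroup lies in $O_\pi(G)$, and so equals $O_\pi(G)$ if it is a maximal $\pi$-subgroup. Both corollaries now follow from Theorem~\ref{main}.\qed

\end{document}
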